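# A Central Limit Theorem for Epistemic Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluctuations of sums of epistemically independent variables, under the independent natural extension of coherent lower previsions on arbitrary spaces. When the mean is imprecise, the limit is in general neither normal nor $G$-normal. It is the upper envelope of Gaussian laws conditioned on monotone events, which in one dimension are truncated normal laws. This envelope is an asymptotic upper bound for every non-degenerate local model. It is the exact limit under a regularity condition, which we verify for full-dimensional models on finite spaces, for finitely many strictly feasible assessments on arbitrary spaces, and for relative entropy neighbourhoods. One-sided tail events need no regularity. On these, the independent natural extension and the strong product agree up to an error of order $n^{-1/2}$, and their ratio tends to one up to $o(n^{1/6})$ standard deviations.

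**Keywords:** epistemic independence; independent natural extension; central limit theorem; strong product; Stein's method; infinite spaces.

## 1. Introduction

Variables are epistemically independent when learning about some of them leaves our uncertainty model for the others unchanged (Walley, 1991). The most conservative joint model with this property and with given marginals is the independent natural extension. De Cooman, Miranda and Zaffalon (2011) developed it for finite spaces. De Bock (2018) proved, for two variables, that it exists and factorises on arbitrary spaces, provided that one uses Williams-coherence and conditions on all events. One reason for wanting factorisation is that it yields laws of large numbers (De Cooman and Miranda, 2008; Cozman, 2010).

Those laws do not tell notions of independence apart. They also hold for the strong product, which is generated by ordinary product measures, and for the forward irrelevant product, in which the law of each variable may depend on the preceding ones. Nor do they describe the fluctuations on which tests and confidence statements rest. That requires a central limit theorem.

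Several central limit theorems for imprecise probabilities are known. Those of Peng (2008) and of Chen and Epstein (2020) concern ordered variables and rely on backward recursion; see Song (2026) for a recent convergence rate. Those of Epstein, Kaido and Seo (2016) and of Shi (2015) concern products of belief functions, which can be represented by ordinary independent random sets. The independent natural extension has neither structure in general. To our knowledge, its central limit behaviour has not been determined.

Our main result determines it. The limit laws are Gaussian laws *conditioned on monotone events*. The answer differs from those for both neighbouring products, even for a coin. If the probability of heads lies in $[1/4,1/2]$, then the upper probability that the number of heads lies between $n/2-\sqrt n$ and $n/2-\sqrt n/2$ has the following limits.

| strong product | independent natural extension | forward irrelevant product |
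|---|---|---|
| $0.383$ | $0.857$ | $0.977$ |

Our second result shows that the difference with the strong product disappears on one-sided tail events, for arbitrary and not necessarily identical local models. No such equivalence holds for the forward irrelevant product.

The closest earlier work concerns a single probability measure under which each variable has conditional mean exactly zero given all the others (Nahapetian and Petrosian, 1992; Comets and Janžura, 1998). Our special case of precise means, Corollary 7, is essentially a consequence of the self-normalised theorem of Comets and Janžura. Our leave-one-out computations follow the method of Stein (1972), as used for random fields by Bolthausen (1982). Ming et al. (2026) study upper bounds on such conditional means and derive finite-sample inequalities for e-variables. What is new here is the limit theory for imprecise means. Stein's identity then becomes a system of inequalities. We find all its solutions and construct epistemically independent joint models that attain them.

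Sections 2 and 3 introduce the setting. Section 4 states the central limit theorem, and Section 5 applies it to several classes of local models. Section 6 treats tail probabilities, and Section 7 concludes. All proofs are in the appendix.

## 2. Preliminaries and Notation

A *gamble* on a non-empty set $\mathcal X$ is a bounded real function, and a *vector gamble* is a bounded map into some $\mathbb R^k$. A *linear prevision* $p$ is a positive linear functional on the gambles with $p(1)=1$. It acts componentwise on vector gambles, and we write $p(B)$ for $p(\mathbb I_B)$. For a gamble $h$, we denote the functional $g\mapsto p(hg)$ by $hp$.

Countable additivity is not assumed. By the Riesz theorem, a vector gamble $\psi$ nevertheless has a *law* under $p$. This is the Borel probability measure under which every continuous function $G$ has integral $p(G(\psi))$.

A coherent lower prevision $\underline P$ on all gambles, and its conjugate $\overline P$, are the lower and upper envelopes of a weak\*-compact convex set $\mathcal M$ of linear previsions, the *credal set* (Walley, 1991). We use these three descriptions interchangeably.

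We write $\gamma_\Sigma$ for the centred Gaussian measure with covariance matrix $\Sigma$, $\gamma_\Sigma(\varphi)$ for the integral of $\varphi$, and $\gamma_\Sigma(\varphi\mid A)$ for its conditional expectation given $A$. The standard normal distribution function is $\Phi$, and $\overline\Phi:=1-\Phi$.

## 3. The Independent Natural Extension

Let $X_1,\dots,X_n$ take values in arbitrary non-empty sets $\mathcal X_i$, with local models $\mathcal M_i$. Let $X_{-i}$ be the tuple of all variables other than $X_i$.

**Definition 1.** Let $\mathcal P_n$ be the set of linear previsions $P$ on $\mathcal X_1\times\dots\times\mathcal X_n$ such that
$$P\big(g(X_i)\,\mathbb I_B(X_{-i})\big)\le \overline P_i(g)\,P(X_{-i}\in B)\tag{1}$$
for every $i$, every gamble $g$ on $\mathcal X_i$ and every event $B$. The upper prevision of the *independent natural extension* is $\overline E_n(f):=\max_{P\in\mathcal P_n}P(f)$.

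For $n=2$, condition (1) says that $P$ is non-negative on the gambles that generate De Bock's joint set of desirable gambles under event-independence. By the Hahn–Banach theorem, $\overline E_2$ is therefore the unconditional upper prevision of his product. For finite spaces, $\overline E_n$ is that of De Cooman et al. (2011). All our results remain true if $B$ is restricted to product events.

We compare $\overline E_n$ with two other products. Write $(p_1\otimes\dots\otimes p_n)(f):=p_1(p_2(\cdots p_n(f)))$. The *strong product* $\overline E^{\,\rm s}_n$ is the upper envelope of these previsions over all $p_i\in\mathcal M_i$. The *forward irrelevant product* is $\overline E^{\,\rm f}_n(f):=\overline P_1(\overline P_2(\cdots\overline P_n(f)))$.

Call a gamble *elementary* if it is a continuous function of $(\chi_1(X_1),\dots,\chi_n(X_n))$ for some vector gambles $\chi_i$. Under $p_1\otimes\dots\otimes p_n$, the law of this tuple is the product of the laws of the $\chi_i$. Below, $\overline P_i(H)$ and $p_i(H)$ act on the $i$-th argument of $H$, with $X_{-i}$ held fixed.

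**Proposition 2.**

(i) *If $P\in\mathcal P_n$ and $H$ is elementary, then $P(H)\le P(\overline P_i(H))$ for every $i$.*

(ii) *Let $Q=p_1\otimes\dots\otimes p_n$, and let $h$ be elementary with $\inf h>0$. Suppose that $h(\cdot,x_{-i})p_i/p_i(h(\cdot,x_{-i}))\in\mathcal M_i$ for all $i$ and $x_{-i}$. Then $hQ/Q(h)\in\mathcal P_n$.*

Taking $h=1$ in (ii) shows that $\mathcal P_n$ is non-empty and that $\overline E^{\,\rm s}_n\le\overline E_n$. Iterating (i) shows that $\overline E_n\le\overline E^{\,\rm f}_n$ on elementary gambles.

## 4. The Central Limit Theorem

In this section and the next, all variables have the same local model $\mathcal M$ on $\mathcal X$. Fix a vector gamble $\psi\colon\mathcal X\to\mathbb R^k$. Its possible means form the compact convex set $C:=\{p(\psi):p\in\mathcal M\}$. We centre at any one of them. After subtracting it from $\psi$, we have $0\in C$, and we study
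$$W_n:=\frac1{\sqrt n}\sum_{i=1}^n\psi(X_i).$$

Two features of the local model enter the limit. The first is the shape of $C$ near the origin, described by the normal and tangent cones
$$N:=\{a\in\mathbb R^k:\overline P(a\cdot\psi)\le0\},\qquad T:=\{y\in\mathbb R^k:a\cdot y\le0\text{ for all }a\in N\}.$$
Thus $T$ is the closed cone generated by $C$. The second is the compact convex set of covariance matrices that are possible at mean zero:
$$\mathcal M_0:=\{p\in\mathcal M:p(\psi)=0\},\qquad \Sigma_p:=p(\psi\psi^\top),\qquad\mathcal S:=\{\Sigma_p:p\in\mathcal M_0\}.$$
Throughout, we assume that $\psi$ is *non-degenerate*, meaning that $\mathcal S$ contains a positive definite matrix.

**Definition 3.** A Borel set $A\subseteq\mathbb R^k$ is *$\Sigma$-decreasing* if $y-\Sigma a\in A$ for all $y\in A$ and $a\in N$. For bounded continuous $\varphi$, let
$$\Gamma(\varphi):=\sup\big\{\gamma_\Sigma(\varphi\mid A):\ \Sigma\in\mathcal S\text{ positive definite},\ A\ \Sigma\text{-decreasing},\ \gamma_\Sigma(A)>0\big\}.$$

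If the mean is imprecise, $W_n$ can escape to infinity along $T$. We therefore call a bounded continuous $\varphi$ a *test function* if there is a constant $\ell$ such that $\varphi(y)\to\ell$ whenever $|y|\to\infty$ with $\operatorname{dist}(y,T)$ bounded. Every continuous function that vanishes at infinity qualifies.

**Theorem 4.** *For every local model, every non-degenerate $\psi$ and every test function $\varphi$,*
$$\limsup_{n\to\infty}\overline E_n(\varphi(W_n))\le\Gamma(\varphi).$$

The converse needs a condition. For $p\in\mathcal M_0$, the tilted prevision $(1+\tau\,\theta\cdot\psi)p$ gives $\psi$ the mean $\tau\Sigma_p\theta$. For $\tau>0$, it can therefore belong to $\mathcal M$ only if $\Sigma_p\theta\in T$. Regularity asks that this be essentially the only obstruction.

**Definition 5.** For $p\in\mathcal M$, let $U_p$ be the convex set of gambles $u$ with $p(u)=0$ and $(1+u)p\in\mathcal M$. A gamble $v$ is *inward* at $p$ if $\tau v\in\operatorname{int}U_p$ for some $\tau>0$. Here the interior is taken in $\{u:p(u)=0\}$, with the supremum norm.

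A prevision $p\in\mathcal M_0$ is *regular* if $\Sigma_p$ is positive definite and $\theta\cdot\psi$ is inward at $p$ whenever $\Sigma_p\theta\in\operatorname{int}T$. The model $\mathcal M$ is *regular for $\psi$* if $\operatorname{int}T\ne\emptyset$ and the matrices $\Sigma_p$ of the regular previsions are dense in $\mathcal S$.

**Theorem 6 (Central limit theorem).** *If $\mathcal M$ is regular for $\psi$, then for every test function $\varphi$,*
$$\lim_{n\to\infty}\overline E_n(\varphi(W_n))=\Gamma(\varphi).$$

The mechanism is as follows. Removing one observation changes $W_n$ by $O(n^{-1/2})$, but it changes the empirical covariance by only $O(n^{-1})$. Since (1) allows conditioning on all other variables, later ones included, the covariance can be treated as a fixed parameter. Given that parameter, (1) forces the limit law to have a monotone density with respect to the Gaussian. Conversely, a product of local models can be reweighted by a suitable monotone function of $W_n$ without violating (1).

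## 5. Special Cases of the Limit

We begin with the case where only the covariance is imprecise.

**Corollary 7.** *If $C=\{0\}$, then $\overline E_n(\varphi(W_n))\to\max_{\Sigma\in\mathcal S}\gamma_\Sigma(\varphi)$ for every bounded continuous $\varphi$.*

Under forward irrelevance, the same local model gives Peng's $G$-normal distribution. Making the irrelevance symmetric thus reduces that limit to an envelope of ordinary normal laws.

Next, consider a single gamble with an imprecise mean, centred at its upper mean. The test functions are then the bounded continuous functions with a limit at $-\infty$.

**Corollary 8.** *Let $\psi=\xi$ be a gamble with $\underline P(\xi)<\overline P(\xi)=0$, and write $\mathcal S=[\underline\sigma^2,\overline\sigma^2]$, where $\overline\sigma>0$. With $Z$ standard normal,*
$$\Gamma(\varphi)=\sup_{\substack{\underline\sigma\le\sigma\le\overline\sigma\\ \sigma>0}}\ \sup_{-\infty<u\le\infty}\mathbb E\big(\varphi(\sigma Z)\mid Z<u\big).$$
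*This is the limit of $\overline E_n(\varphi(W_n))$ for all test functions if the variances of those $p\in\mathcal M_0$ at which $-\xi$ is inward are dense in $\mathcal S$. For non-decreasing $\varphi$, it is the limit without that condition, and it equals $\max_\sigma\mathbb E\varphi(\sigma Z)$.*

**Example 1.** Let $\mathcal X=\{-1,1\}$, let $\xi(x)=x$, and assess that $p(\{1\})\in[1/4,1/2]$. Then $\mathcal M_0$ contains only the fair coin, at which $-\xi$ is inward. Approximating an indicator from above and below by continuous functions gives
$$\overline E_n(-2\le W_n\le-1)\to1-\Phi(-2)/\Phi(-1)\approx0.857.$$
Product measures can only shift a standard normal law to the left, so the strong product has the limit $2\Phi(1/2)-1\approx0.383$.

The forward irrelevant product has the limit $\Phi(2)\approx0.977$. Coupling with a fair coin gives the upper bound. To attain it, toss fairly except during the last $n^{2/3}$ tosses, and during those use the bias $1/4$ whenever the sum exceeds $-\frac32\sqrt n$. ◊

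**Example 2.** Let $p_0$ be a linear prevision on any space, and let $r>0$. Let $\mathcal M$ be the closure of the set of linear previsions $q=hp_0$, with $h\ge0$, whose relative entropy $D(q\|p_0):=p_0(h\log h)$ is at most $r$. Suppose that $p:=e^{\lambda\xi}p_0/p_0(e^{\lambda\xi})$ has relative entropy exactly $r$ for some $\lambda>0$, and centre $\xi$ so that $p(\xi)=0$. Then
$$D(q\|p_0)=r+\lambda q(\xi)+D(q\|p).$$
By Pinsker's inequality, $p$ is the only maximiser of the mean of $\xi$ in $\mathcal M$. Since $D((1+v)p\|p)\le p(v^2)$, the identity also shows that $-\xi$ is inward at $p$. The limit is therefore the envelope of the truncated normal laws with $\sigma^2=p(\xi^2)$. ◊

On a finite space we can follow all relative frequencies at once.

**Corollary 9.** *Let $\mathcal X$ be finite, let $\mathcal M$ have non-empty interior in the probability simplex, and let $p\in\mathcal M$ be strictly positive. Let $\psi$ have the components $\mathbb I_{\{x\}}-p(\{x\})$, with one state omitted. Then $\mathcal M$ is regular for $\psi$, so Theorem 6 applies with $\mathcal S=\{\Sigma_p\}$.*

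A model need not be regular for a given statistic. With finitely many strictly feasible assessments, however, it becomes regular once the binding assessments are added to the statistic.

**Theorem 10.** *Let $\mathcal X$ be arbitrary and let $\mathcal M=\{p:p(g_j)\ge0\text{ for }j=1,\dots,r\}$, where some $p$ satisfies all these inequalities strictly. Let $\xi\colon\mathcal X\to\mathbb R^d$ be a non-zero vector gamble that has mean zero under some element of $\mathcal M$. Let $J$ be the set of those $j$ such that $p(g_j)=0$ for every $p\in\mathcal M$ with $p(\xi)=0$.*

*Choose $\psi$ so that its components form a basis for the span of the components of $\xi$ and the $g_j$ with $j\in J$. Write $\xi=L\psi$ and $g_j=b_j\cdot\psi$ for $j\in J$, and assume that $\psi$ is non-degenerate. Then $\mathcal M$ is regular for $\psi$, the cone $N$ is generated by the vectors $-b_j$, and*
$$\lim_{n\to\infty}\overline E_n\Big(\varphi\Big(\frac1{\sqrt n}\sum_{i=1}^n\xi(X_i)\Big)\Big)=\Gamma(\varphi\circ L)$$
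*for every continuous $\varphi$ on $\mathbb R^d$ that vanishes at infinity.*

On a finite space, this covers every full-dimensional credal polytope and every centring that is the mean under a strictly positive element. On $\mathcal X=[-1,1]$ with $\xi(x)=x$, the assessments $p(\xi)\le0$ and $a\le p(\xi^2)\le b$, where $0<a<b<1$, give the truncated normal laws with $\sigma^2\in[a,b]$.

Regularity cannot simply be dropped from Theorem 6.

**Example 3.** Let $\mathcal X=\{-1,1\}^2$. Let $\mathcal M$ consist of the products of a coin from Example 1 and a fair coin, and let $\xi(x',x'')=x'+x''$. Every gamble $g(x')x''$ has lower and upper prevision zero. So, under any $P\in\mathcal P_n$, the second coordinates are independent fair coins, independent of all first coordinates.

The upper probability that $W_n$ lies in a given interval of length one is therefore at most $2\Phi(1/2)-1+o(1)$. In contrast, the truncated normal envelope of $[u-1,u]$ tends to one as $u\to-\infty$. ◊

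## 6. Tail Probabilities

We now return to arbitrary local models $\mathcal M_1,\dots,\mathcal M_n$. Let $\xi_i$ be a gamble on $\mathcal X_i$, scaled so that $\sup\xi_i-\inf\xi_i\le1$, and let $S:=\sum_i\xi_i(X_i)$. For $\mathbf p=(p_1,\dots,p_n)$ with $p_i\in\mathcal M_i$, put
$$\mu_{\mathbf p}:=\sum_ip_i(\xi_i),\qquad\sigma_{\mathbf p}^2:=\sum_i\big(p_i(\xi_i^2)-p_i(\xi_i)^2\big).$$
Assume that $s:=\min_{\mathbf p}\sigma_{\mathbf p}>0$, and define
$$\delta:=\frac n{s^3},\qquad z(t):=\min_{\mathbf p}\frac{t-\mu_{\mathbf p}}{\sigma_{\mathbf p}}.$$
Thus $\overline\Phi(z(t))$ is the largest of the classical normal approximations to the probability that $S\ge t$. If the local variances are bounded away from zero, then $\delta=O(n^{-1/2})$.

**Theorem 11.** *There is an absolute constant $K$ with the following property. If $z=z(t)$ and $\Delta:=K\delta(1+z^2)\le1$, then*
$$\overline\Phi(z+\Delta)\ \le\ \overline E^{\,\rm s}_n(S\ge t)\ \le\ \overline E_n(S\ge t)\ \le\ \overline\Phi(z-\Delta).$$

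**Corollary 12.** *With absolute implied constants, both $\overline E_n(S\ge t)$ and $\overline E^{\,\rm s}_n(S\ge t)$ equal $\overline\Phi(z(t))+O(\delta)$, uniformly in $t$. Moreover, when $\Delta\le1$,*
$$1\le\frac{\overline E_n(S\ge t)}{\overline E_n^{\,\rm s}(S\ge t)}\le\exp\big(O(\delta(1+|z(t)|)^3)\big).$$

The order $n^{-1/2}$ of the normal approximation cannot be improved, as a fair coin shows. Lower tails follow by changing signs.

Nothing similar holds for forward irrelevance. Take identical local models, with precise mean zero and variances in $[\underline\sigma^2,\overline\sigma^2]$, where $0<\underline\sigma<\overline\sigma$. For $x\ge0$, Corollary 12 gives $\overline E_n(S\ge x\sqrt n)\to\overline\Phi(x/\overline\sigma)$. The forward irrelevant limit is larger by the factor $2\overline\sigma/(\overline\sigma+\underline\sigma)$ (Peng and Zhou, 2019, Corollary 1).

## 7. Conclusions and Future Work

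Epistemic independence has its own central limit theorem. Compared with strong independence, it additionally allows selection on monotone events. Compared with forward irrelevance, it rules out adapting the variance to the running sum. One-sided inferences about sums are asymptotically the same as under strong independence, although the assumption made is weaker.

We have not found the exact limit for every local model. The cases left open include mixtures of precise and imprecise assessments, of which Example 3 is a simple instance. They also include models with infinitely many binding assessments that fail to be regular. Theorems 4 and 11 still apply to these. Unbounded gambles and a functional version of Theorem 6 are natural next steps.

## Appendix A. Proofs and Additional Material

### A.1 Proofs and Additional Material for Section 3

**Proof of Proposition 2.** By uniform continuity, an elementary $H$ is a uniform limit of gambles $\sum_lg_l(X_i)\mathbb I_{B_l}(X_{-i})$, where the $B_l$ form a finite partition into product events. For such gambles, (i) is a sum of instances of (1). Both sides of (i) are continuous under uniform convergence, so (i) follows.

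For (ii), direct evaluation gives $Q(g(X_i)G(X_{-i}))=p_i(g)Q(G)$ for all gambles $g$ and $G$. The same approximation then gives $Q(H\,\mathbb I_B(X_{-i}))=Q(p_i(H)\,\mathbb I_B(X_{-i}))$ for elementary $H$ and every event $B$. Take $H=(g(X_i)-\overline P_i(g))h$. The hypothesis implies that $p_i(H)\le0$, which yields (1) for $hQ/Q(h)$. ∎

We also need a quantitative law of large numbers. The argument is that of Blackwell (1956).

**Lemma 13.** *Suppose that all local models equal $\mathcal M$. Let $\chi$ be a vector gamble whose range has diameter $D$, and let $C_\chi:=\{p(\chi):p\in\mathcal M\}$. Then every $P\in\mathcal P_n$ satisfies*
$$P\Big(\operatorname{dist}\Big(\sum_{i=1}^n\chi(X_i),\,nC_\chi\Big)^2\Big)\le nD^2.$$

**Proof.** Let $y:=\sum_{j<i}\chi(x_j)$, and let $y'$ be its nearest point in $(i-1)C_\chi$. Choose $c\in C_\chi$ that maximises $(y-y')\cdot c$. Since $y'+c\in iC_\chi$,
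$$\operatorname{dist}(y+\chi,iC_\chi)^2\le|y-y'|^2+2(y-y')\cdot(\chi-c)+D^2.$$
The middle term has upper prevision zero. Apply Proposition 2(i) and induction on $i$. ∎

### A.2 Proofs and Additional Material for Section 4

For a positive semidefinite $\Sigma$, let $\operatorname{St}(\Sigma)$ be the set of Borel probability measures $\mu$ on $\mathbb R^k$ such that
$$\int\big(a\cdot y\,F(y)-a^\top\Sigma\nabla F(y)\big)\,\mu(dy)\le0\tag{2}$$
for all $a\in N$ and all non-negative $F\in C_c^\infty(\mathbb R^k)$.

**Lemma 14.** *For every bounded continuous $\varphi$,*
$$\Gamma(\varphi)=\sup\Big\{\int\varphi\,d\mu:\Sigma\in\mathcal S,\ \mu\in\operatorname{St}(\Sigma)\Big\}.$$
*Moreover, $\Gamma(\varphi)$ is unchanged if $\Sigma$ in Definition 3 is restricted to a set $\mathcal S'\subseteq\mathcal S$ of positive definite matrices that is dense in $\mathcal S$.*

**Proof.** First let $\Sigma$ be positive definite, and substitute $F(y)=G(y)\exp(y^\top\Sigma^{-1}y/2)$. The integrand in (2) becomes
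$$-\exp(y^\top\Sigma^{-1}y/2)\,(\Sigma a)\cdot\nabla G(y).$$
Hence a probability measure $h\gamma_\Sigma$ belongs to $\operatorname{St}(\Sigma)$ if and only if the distributional derivative of $h$ in the direction $\Sigma a$ is non-positive for every $a\in N$. This has two consequences.

- Every $\gamma_\Sigma(\cdot\mid A)$ with $A$ a $\Sigma$-decreasing set belongs to $\operatorname{St}(\Sigma)$.
- If $h$ is smooth and $h\gamma_\Sigma\in\operatorname{St}(\Sigma)$, then the sets $\{h>u\}$ are $\Sigma$-decreasing. Since $h=\int_0^\infty\mathbb I_{\{h>u\}}\,du$, the measure $h\gamma_\Sigma$ is a mixture of the laws $\gamma_\Sigma(\cdot\mid h>u)$.

The first consequence gives the inequality "$\le$".

For the converse, take any $\Sigma\in\mathcal S$ and $\mu\in\operatorname{St}(\Sigma)$, and fix a positive definite $\Sigma^\circ\in\mathcal S$. For $\varepsilon\in(0,1)$, choose $\Sigma'\in\mathcal S'$ so close to $(1-\varepsilon)\Sigma+\varepsilon\Sigma^\circ$ that $\Xi:=\Sigma'-(1-\varepsilon)\Sigma$ is positive definite with norm $O(\varepsilon)$. Let $Y\sim\mu$ and $Z\sim\gamma_\Xi$ be independent, and put $Y':=\sqrt{1-\varepsilon}\,Y+Z$.

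Applying (2) with $Z$ fixed, and Gaussian integration by parts with $Y$ fixed, gives
$$\mathbb E\big(a\cdot\sqrt{1-\varepsilon}\,Y\,F(Y')\big)\le(1-\varepsilon)\,\mathbb E\big(a^\top\Sigma\nabla F(Y')\big),\qquad \mathbb E\big(a\cdot Z\,F(Y')\big)=\mathbb E\big(a^\top\Xi\nabla F(Y')\big).$$
All terms are integrable because $F$ has compact support. Adding the two shows that the law of $Y'$ belongs to $\operatorname{St}(\Sigma')$. This law has a smooth density. By the second consequence above, $\mathbb E\varphi(Y')$ is therefore at most the supremum in Definition 3 restricted to $\mathcal S'$.

Letting $\varepsilon\to0$ gives the same bound for $\int\varphi\,d\mu$. Since the positive definite matrices are themselves dense in $\mathcal S$, both claims follow. ∎

**Proof of Theorem 4.** Subtracting a constant, we may assume that $\ell=0$. Choose $P_n\in\mathcal P_n$ that attains $\overline E_n(\varphi(W_n))$. Write $\psi_i:=\psi(X_i)$ and $V_n:=n^{-1}\sum_i\psi_i\psi_i^\top$, and let $\pi_n$ be the law of $(W_n,V_n)$ under $P_n$. The matrices $V_n$ stay in a fixed compact set. Pass to a subsequence along which $P_n(\varphi(W_n))$ converges to the upper limit and $\pi_n$ converges vaguely to a measure $\pi$ of mass at most one.

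*Localisation.* Since $nC\subseteq T$, Lemma 13 shows that $\int\operatorname{dist}(y,T)^2\,d\pi_n$ is bounded. The mass of $\{\operatorname{dist}(y,T)>\rho\}$ is therefore $O(\rho^{-2})$, uniformly for $\pi$ and all $\pi_n$. On the complementary set, $\varphi$ vanishes at infinity. It follows that $\int\varphi\,d\pi_n\to\int\varphi\,d\pi$. If $T=\{0\}$, it also follows that $\pi$ has mass one.

Now apply Lemma 13 to $\chi=(\psi,\psi\psi^\top)$. The distance from $(W_n/\sqrt n,V_n)$ to $C_\chi$ tends to zero in mean square. Where $W_n$ is bounded, the first coordinate tends to zero. Since $(0,\Sigma)\in C_\chi$ exactly when $\Sigma\in\mathcal S$, the measure $\pi$ is carried by $\mathbb R^k\times\mathcal S$.

*The Stein inequalities.* Fix $a\in N$, a non-negative $F\in C_c^\infty(\mathbb R^k)$, and a non-negative bounded Lipschitz function $G$ of a matrix argument. Put
$$H_i:=(a\cdot\psi_i)\;F\big(W_n-\psi_i/\sqrt n\big)\;G\big(V_n-\psi_i\psi_i^\top/n\big).$$
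The last two factors are non-negative and depend only on $X_{-i}$. Proposition 2(i) therefore gives $P_n(H_i)\le0$.

By Taylor's theorem, the product of these two factors equals
$$\big(F(W_n)-\psi_i\cdot\nabla F(W_n)/\sqrt n\big)\,G(V_n)+O(1/n),$$
uniformly over all outcomes. Hence
$$\frac1{\sqrt n}\sum_iH_i=\big(a\cdot W_n\,F(W_n)-a^\top V_n\nabla F(W_n)\big)\,G(V_n)+O(n^{-1/2}).$$
Taking previsions and passing to the limit, we obtain
$$\int\big(a\cdot y\,F(y)-a^\top\Sigma\nabla F(y)\big)\,G(\Sigma)\,\pi(dy,d\Sigma)\le0.$$

Disintegrate $\pi(dy,d\Sigma)=\mu_\Sigma(dy)\,\nu(d\Sigma)$, where the $\mu_\Sigma$ are probability measures. Since $G$ is arbitrary, $\mu_\Sigma$ satisfies (2) for $\nu$-almost every $\Sigma$, for the given $a$ and $F$. Let $a$ run through a countable dense subset of $N$. For each ball of integer radius, let $F$ run through a countable $C^1$-dense family of the admissible functions supported in that ball. We conclude that $\mu_\Sigma\in\operatorname{St}(\Sigma)$ almost everywhere.

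*Conclusion.* Lemma 14 now gives $\int\varphi\,d\pi\le\nu(\mathcal S)\,\Gamma(\varphi)$. If $T=\{0\}$, then $\nu(\mathcal S)=1$ and we are done.

Otherwise, it suffices to show that $\Gamma(\varphi)\ge0$. Take $y\in T\setminus\{0\}$ and $\Sigma\in\mathcal S$. For $\tau>0$, Gaussian integration by parts shows that the normal law with mean $\tau y$ and covariance $\Sigma$ belongs to $\operatorname{St}(\Sigma)$. Its integral of $\varphi$ tends to zero as $\tau\to\infty$, by dominated convergence. So Lemma 14 gives $\Gamma(\varphi)\ge0$. ∎

**Proof of Theorem 6.** Fix a regular $p$, write $\Sigma:=\Sigma_p$, and fix a $\Sigma$-decreasing set $A$ with $\gamma_\Sigma(A)>0$. By Theorem 4 and Lemma 14, it suffices to prove that
$$\liminf_n\overline E_n(\varphi(W_n))\ge\gamma_\Sigma(\varphi\mid A).$$

*A smooth weight.* For $\eta>0$, let $\rho_\eta$ be the probability density proportional to $\exp(-\sqrt{1+|y/\eta|^2})$. Its first and second derivatives are bounded by a constant multiple of $\rho_\eta$ itself. Hence $h_0:=\mathbb I_A*\rho_\eta$ takes values in $(0,1]$, and $\log h_0$ has bounded first and second derivatives. Because $A$ is $\Sigma$-decreasing, $(\Sigma a)\cdot\nabla h_0\le0$ for all $a\in N$. In other words, $\Sigma\nabla\log h_0$ takes values in $T$.

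Choose $\theta$ with $\Sigma\theta\in\operatorname{int}T$, and put $h(y):=e^{\theta\cdot y}h_0(y)$. The closure $\Theta$ of the range of $\nabla\log h$ is compact, and
$$\Sigma\Theta\subseteq\Sigma\theta+T\subseteq\operatorname{int}T.$$
By regularity, $\Theta_\psi:=\{\theta'\cdot\psi:\theta'\in\Theta\}$ is a compact set of inward gambles. The open sets $\lambda\operatorname{int}U_p$ increase with $\lambda>0$, since $U_p$ is convex and contains zero. So for some $\lambda$, the set $\lambda U_p$ contains a neighbourhood of $\Theta_\psi$ in $\{u:p(u)=0\}$.

*The reweighted product belongs to $\mathcal P_n$.* Fix $i$ and $x_{-i}$, and put $w:=n^{-1/2}\sum_{j\ne i}\psi(x_j)$. Define the gamble $u$ by
$$1+u=\frac{h(w+\psi/\sqrt n)}{p\big(h(w+\psi/\sqrt n)\big)}.$$
Then $p(u)=0$. The bounds on the derivatives of $\log h$ give
$$h(w+\psi/\sqrt n)/h(w)=1+\nabla\log h(w)\cdot\psi/\sqrt n+O(1/n),$$
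uniformly in $w$. Since $p(\psi)=0$, it follows that
$$\sqrt n\,u=\nabla\log h(w)\cdot\psi+O(n^{-1/2}).$$
For all large $n$ and all $w$, we therefore have $u\in(\lambda/\sqrt n)U_p\subseteq U_p$. By Proposition 2(ii), reweighting $p^{\otimes n}$ by $h(W_n)$ yields an element of $\mathcal P_n$.

*Passage to the limit.* For large $n$, we have shown that
$$\overline E_n(\varphi(W_n))\ge\frac{p^{\otimes n}\big(\varphi(W_n)h(W_n)\big)}{p^{\otimes n}\big(h(W_n)\big)}.$$
Under $p^{\otimes n}$, the law of $W_n$ tends to $\gamma_\Sigma$, by the classical central limit theorem. Also, $p^{\otimes n}(h(W_n)^2)\le p^{\otimes n}(e^{2\theta\cdot W_n})$ is bounded, by Hoeffding's lemma. The right-hand side thus converges to $\gamma_\Sigma(\varphi h)/\gamma_\Sigma(h)$.

Finally, scale $\theta$ to zero and then let $\eta\to0$. Since $h_0\to\mathbb I_A$ in $L^1(\gamma_\Sigma)$, this ratio tends to $\gamma_\Sigma(\varphi\mid A)$. ∎

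### A.3 Proofs for Section 5

**Proof of Corollary 7.** Here $N=\mathbb R^k$ and $T=\{0\}$, so every bounded continuous function is a test function. For positive definite $\Sigma$, the only non-empty $\Sigma$-decreasing set is $\mathbb R^k$. Theorem 4 gives the upper bound. The products $p^{\otimes n}$ with $p\in\mathcal M$ give the lower bound. ∎

**Proof of Corollary 8.** Here $N=[0,\infty)$ and $T=(-\infty,0]$. The non-empty decreasing sets are $\mathbb R$ and the lower half-lines, which gives the formula. The stated condition implies regularity, so Theorem 6 applies.

For non-decreasing $\varphi$, conditioning on $\{Z<u\}$ cannot increase the expectation. Theorem 4 then gives the upper bound $\max_\sigma\mathbb E\varphi(\sigma Z)$, and the products $p^{\otimes n}$ with $p\in\mathcal M_0$ attain it in the limit. ∎

**Proof of Corollary 9.** The map $q\mapsto q(\psi)$ is an affine isomorphism from $\mathcal M$ onto $C$. Hence $\mathcal M_0=\{p\}$ and $\operatorname{int}C\neq\emptyset$. The matrix $\Sigma_p$ is positive definite, and the gambles $u$ with $p(u)=0$ are exactly the gambles $\theta\cdot\psi$. Such a gamble belongs to $U_p$ if and only if $\Sigma_p\theta\in C$. Since $\operatorname{int}T=\bigcup_{\lambda>0}\lambda\operatorname{int}C$, the prevision $p$ is regular. ∎

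**Proof of Theorem 10.** By the definition of $J$, we have $\mathcal M_0=\{p\in\mathcal M:p(\xi)=0\}$. Averaging finitely many elements of $\mathcal M_0$ gives some $p^\circ\in\mathcal M_0$ such that $\Sigma_{p^\circ}$ is positive definite and $p^\circ(g_j)>0$ for all $j\notin J$.

Let $T':=\{y:b_j\cdot y\ge0\text{ for all }j\in J\}$. Clearly $C\subseteq T'$. Conversely, for $y\in T'$ and small $\tau>0$, the prevision
$$q_y:=\big(1+\tau\,(\Sigma_{p^\circ}^{-1}y)\cdot\psi\big)\,p^\circ$$
belongs to $\mathcal M$ and satisfies $q_y(\psi)=\tau y$. Hence $T=T'$, and Farkas' lemma gives the description of $N$. Strict feasibility shows that $\operatorname{int}T$ is non-empty and consists of those $y$ with $b_j\cdot y>0$ for all $j\in J$.

Now let $p:=(1-\varepsilon)p'+\varepsilon p^\circ$, with $p'\in\mathcal M_0$ and $0<\varepsilon<1$. Then $\Sigma_p$ is positive definite, and $p(g_j)>0$ for $j\notin J$. If $\Sigma_p\theta\in\operatorname{int}T$, then
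$$p(g_j\,\theta\cdot\psi)=b_j\cdot\Sigma_p\theta>0\qquad\text{for all }j\in J.$$
For small $\tau>0$, the density $1+\tau\,\theta\cdot\psi$ is thus bounded away from zero, and the tilted prevision satisfies all $r$ assessments strictly. So $\theta\cdot\psi$ is inward, and $p$ is regular. The matrices $\Sigma_p$ obtained in this way are dense in $\mathcal S$, which proves regularity.

Finally, suppose that $y\in T$ and $Ly=0$. Then $q_y(\xi)=0$, so $q_y\in\mathcal M_0$, and therefore $y=0$. By compactness, there is some $c>0$ such that $|Ly|\ge c|y|$ on $T$. Hence $\varphi\circ L$ is a test function, and Theorem 6 applies. ∎

### A.4 Proofs and Additional Material for Section 6

Translate the gambles so that $\overline P_i(\xi_i)=0$. Then $|\xi_i|\le1$, and $-1\le p_i(\xi_i)\le0$ for all $p_i\in\mathcal M_i$. With $v_{\mathbf p}:=\sum_ip_i(\xi_i^2)$, we have
$$s^2\le\sigma_{\mathbf p}^2\le v_{\mathbf p}\le\sigma_{\mathbf p}^2+|\mu_{\mathbf p}|.\tag{3}$$
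Since $s^2\le n$, we also have $\delta\ge1/s$ and $\delta\ge n^{-1/2}$.

The main step is the following bound. Its proof uses the classical solution of Stein's equation and a shift of the threshold, as is customary for bounded couplings (Chen, Goldstein and Shao, 2011).

**Proposition 15.** *There is an absolute constant $K_0$ with the following property. Let $z,t\in\mathbb R$ satisfy $K_0\delta(1+z^2)\le1$, and suppose that $\mu_{\mathbf p}+z\sqrt{v_{\mathbf p}}\le t$ for all $\mathbf p$. Then every $P\in\mathcal P_n$ satisfies*
$$P(S\ge t)\le\overline\Phi\big(z-K_0\delta(1+z^2)\big).$$

**Proof.** Put $\omega:=1+|z|$. All implied constants below are absolute and do not depend on $K_0$, or on the constant $K_1$ introduced later. Taking $K_0$ large makes $\delta\omega^2$ and $\omega^2/s$ as small as we wish.

We may assume that $t\le n$, since $S\le n$. Choosing $\mathbf p$ with $\mu_{\mathbf p}=0$ gives $t\ge-|z|\sqrt n\ge-n$, because $z^2\le1/\delta\le\sqrt n$. So $|S-t|\le2n$.

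*Step 1: a linear form of the hypothesis.* Let $c_i(\lambda):=\overline P_i(\xi_i+\lambda\xi_i^2)$. This function is 1-Lipschitz and vanishes at zero. We construct a function $\Lambda$ on $[s/2,\infty)$, with $|\Lambda|\le|z|/s$ and $|\Lambda'|\le2|z|/s^2$, such that
$$\sum_ic_i(\Lambda(r))\le t-zr+\Lambda(r)r^2\qquad\text{for all }r\ge s/2.\tag{4}$$
Note that the left-hand side equals $\max_{\mathbf p}(\mu_{\mathbf p}+\Lambda(r)v_{\mathbf p})$.

If $z\le0$, take $\Lambda(r):=z/(2r)$. The hypothesis gives
$$\mu_{\mathbf p}+\Lambda v_{\mathbf p}\le t+\Lambda(\sqrt{v_{\mathbf p}}-r)^2-\Lambda r^2\le t-\Lambda r^2=t-zr+\Lambda r^2.$$

If $z>0$, let $\mathbf p^*$ maximise $\mu_{\mathbf p}+z\sqrt{v_{\mathbf p}}$. Put $r_*:=\sqrt{v_{\mathbf p^*}}\ge s$, and take the constant function $\Lambda:=z/(2r_*)$. First-order optimality along segments, followed by the hypothesis, gives
$$\mu_{\mathbf p}+\Lambda v_{\mathbf p}\le\mu_{\mathbf p^*}+\Lambda r_*^2\le t-\Lambda r_*^2\le t-zr+\Lambda r^2.$$
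The last inequality is $\Lambda(r-r_*)^2\ge0$.

*Step 2: the Stein function.* Put $\varepsilon:=10\delta$, $\alpha:=K_1\delta\omega^2$ and $\zeta:=z-\varepsilon-\alpha$. The absolute constant $K_1$ is fixed in Step 4. We take $K_0\ge11+2K_1$, so that $\varepsilon+\alpha\le1$. Define
$$f(\alpha+y):=\begin{cases}\overline\Phi(\zeta)\,\Phi(y)/\Phi'(y)&\text{if }y\le\zeta,\\ \Phi(\zeta)\,\overline\Phi(y)/\Phi'(y)&\text{if }y\ge\zeta.\end{cases}$$
Then $f$ is continuous and $0<f\le2$. Its right derivative $f'$ satisfies
$$wf(w)-f'(w)=\alpha f(w)+\mathbb I_{\{w\ge z-\varepsilon\}}-\overline\Phi(\zeta).\tag{5}$$

We use the Mills ratio bounds $x\le\Phi'(x)/\overline\Phi(x)\le x+\min\{1,1/x\}$, valid for $x>0$. They show that the logarithmic derivative of $\Phi/\Phi'$ is positive, at most $1+y$ for $y\ge0$, and at most $\min\{1,1/|y|\}$ for $y<0$. The second branch of $f$ is a reflection of the first, and $|\zeta|\le\omega$. Hence
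$$|f'(w)|\le2\omega f(w),\qquad(1+|w|+|z|)\,|f'(w)|=O(\omega^2f(w)).\tag{6}$$
In particular, $f(w')/f(w)\in[1/2,2]$ whenever $|w'-w|\le\varepsilon$.

*Step 3: a gamble with non-positive prevision.* Write $\xi_i$ for $\xi_i(X_i)$, and put
$$V:=\sum_i\xi_i^2,\qquad R:=\max\{\sqrt V,s/2\},\qquad W:=z+\frac{S-t}R,\qquad\lambda:=\Lambda(R).$$
Let $R_i$, $W_i$ and $\lambda_i$ be the same quantities with the $i$-th term omitted from $S$ and $V$. They depend only on $X_{-i}$. By Proposition 2(i), the gamble
$$D:=\sum_i\big(\xi_i+\lambda_i\xi_i^2-c_i(\lambda_i)\big)\frac{f(W_i)}{R_i}$$
satisfies $P(D)\le0$. Also, $|D|\le8n/s=8\delta s^2$ everywhere.

*Step 4: a pointwise bound.* We claim that
$$D\ge\mathbb I_{\{S\ge t\}}-\overline\Phi(\zeta)\qquad\text{whenever }V\ge s^2/4.\tag{7}$$
On this event, $R^2=V$. Since $|R^2-R_i^2|\le1$ and $R,R_i\ge s/2$, we have
$$|R-R_i|\le1/s,\qquad|R^{-1}-R_i^{-1}|\le4/s^3,\qquad|\lambda-\lambda_i|\le2|z|/s^3.$$
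The identity $W-W_i=\xi_i/R_i+(S-t)(R^{-1}-R_i^{-1})$ gives
$$|W-W_i|\le2/s+8n/s^3\le\varepsilon.$$
Substituting $S-t=(W-z)R$ in the same identity gives
$$W-W_i=\xi_i/R+O\big((1+|W-z|)/s^2\big).$$

Let $d_i$ be the average of $f'$ between $W_i$ and $W$, with $d_i:=f'(W)$ if these coincide. Then $f(W_i)=f(W)-(W-W_i)d_i$. By (6), $d_i=O(\omega f(W))$ and
$$\frac{f(W_i)}{R_i}=\frac{f(W)}R-\frac{\xi_id_i}{R^2}+O\Big(\frac{\omega^2f(W)}{s^3}\Big).$$
The other factor in the $i$-th term of $D$ equals $\xi_i+e_i+O(\omega/s^3)$, where $e_i:=\lambda\xi_i^2-c_i(\lambda)=O(\omega/s)$. Multiplying out and summing over $i$ yields
$$D=\Big(S+\lambda V-\sum_ic_i(\lambda)\Big)\frac{f(W)}R-\sum_i\frac{\xi_i^2}{R^2}\,d_i+O(\delta\omega^2f(W)).$$

By (4) with $r=R$, the first bracket is at least $S-t+zR=RW$. The weights $\xi_i^2/R^2$ sum to one. Therefore
$$D\ge\inf_{|w-W|\le\varepsilon}\big(Wf(W)-f'(w)\big)-O(\delta\omega^2f(W)).$$
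For such $w$, (6) gives $|Wf(W)-wf(w)|=O(\delta\omega^2f(W))$. Moreover, $S\ge t$ means that $W\ge z$, which implies that $w\ge z-\varepsilon$. So (5) gives
$$D\ge\mathbb I_{\{S\ge t\}}-\overline\Phi(\zeta)+\big(K_1/2-O(1)\big)\,\delta\omega^2f(W).$$
This proves (7), once $K_1$ is chosen large enough.

*Step 5: the exceptional event.* We have $e^{-x}\le1-x/2$ on $[0,1]$. Iterating Proposition 2(i) and using (3), we get
$$P(e^{-V})\le\prod_i\big(1-\underline P_i(\xi_i^2)/2\big)\le e^{-s^2/2}.$$
Hence $P(V<s^2/4)\le e^{-s^2/4}$. Combining this with (7) and Step 3 gives
$$P(S\ge t)\le\overline\Phi(\zeta)+(1+8\delta s^2)e^{-s^2/4}\le\overline\Phi(\zeta)+9\delta s^2e^{-s^2/4}.$$
Since $z^2\le s$ and $s$ is large, the last term is at most
$$\delta\,\Phi'(|z|+2)\le\overline\Phi(\zeta-\delta)-\overline\Phi(\zeta).$$
Finally, $\zeta-\delta\ge z-K_0\delta(1+z^2)$, which completes the proof. ∎

**Proof of Theorem 11.** Let $K:=K_0+1$. By the definition of $z=z(t)$, we have $\mu_{\mathbf p}+z\sigma_{\mathbf p}\le t$ for all $\mathbf p$. If $z\le0$, then (3) shows that Proposition 15 applies directly.

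If $z>0$, choosing $\mathbf p$ with $\mu_{\mathbf p}=0$ shows that $t>0$. By (3), $\sqrt{v_{\mathbf p}}\le\sigma_{\mathbf p}+|\mu_{\mathbf p}|/(2s)$. With $\kappa:=1+z/(2s)$, and since $\mu_{\mathbf p}\le0$, it follows that $\kappa\mu_{\mathbf p}+z\sqrt{v_{\mathbf p}}\le t$. Hence
$$\mu_{\mathbf p}+(z/\kappa)\sqrt{v_{\mathbf p}}\le t/\kappa\le t.$$
Apply Proposition 15 with $z/\kappa$ in place of $z$, noting that $z-\delta z^2/2\le z/\kappa\le z$. In both cases we obtain the upper bound.

The middle inequality follows from Proposition 2(ii).

For the lower bound, let $\mathbf p$ attain $z(t)$, and let $Q:=p_1\otimes\dots\otimes p_n$. Apply the upper bound to the precise models $\{p_i\}$, the gambles $-\xi_i$ and the threshold $-t$. Their value of $z$ is $-z(t)$, and their value of $\delta$ is no larger than before. Hence $Q(S\le t)\le\Phi(z+\Delta)$, and so $Q(S\ge t)\ge\overline\Phi(z+\Delta)$. ∎

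**Proof of Corollary 12.** For the first claim, we may assume that $\delta$ is small. If $|z(t)|\le\delta^{-1/4}$, then $\Delta\le1$, and
$$|\overline\Phi(z\pm\Delta)-\overline\Phi(z)|\le K\delta(1+z^2)\,\Phi'\big(\max\{|z|-1,0\}\big)=O(\delta).$$
The function $z(t)$ is a continuous increasing bijection of $\mathbb R$, the tail probabilities are monotone in $t$, and $\overline\Phi(\delta^{-1/4})=O(\delta)$. So the estimate extends to all other $t$.

The second claim follows from Theorem 11 and the bound $|(\log\overline\Phi)'(x)|\le1+|x|$. ∎
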